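# On the global structure of the moduli space of multi-fractional instantons on the twisted $\mathbb T^4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anber, Cox and Poppitz gave perturbative and lattice evidence that 't Hooft's constant field strength ($F$) solutions exhaust the $SU(N)$ instantons of charge $r/N$ on the tuned $\mathbb T^4$ if $\gcd(k,r)=r$, and have measure zero otherwise. They left the global structure in the second case open. We prove this dichotomy nonperturbatively and extend it to every flat four-torus, twist and positive charge. We then identify the tuned moduli space for all $N,k,r$. With $g=\gcd(k,r)$, it is homeomorphic to the moduli space of $SU(r/g)$ instantons of integer charge $g$ on an explicit twisted dual torus, with point-like instantons included on both sides. The map is an isometry, up to scale, on irreducible solutions, and it sends 't Hooft's solutions to $g$ instantons of zero size. For $r<N$ the moduli space is compact and connected. Finally, for distinct holonomies, we prove that the expansion in the detuning parameter converges, and that it misses no solution when $\gcd(k,r)=r$.

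## 1 Introduction, summary, and outlook

### 1.1 Motivation

Semiclassical calculations on a twisted $\mathbb T^4$, such as those of higher-order gaugino condensates [1], require the whole moduli space of self-dual fields. The explicit solutions available are 't Hooft's constant-$F$ backgrounds [2] and formal expansions around them [3, 4].

Anber, Cox and Poppitz [5] found that the nearby solutions depend sharply on an arithmetic condition, and Poppitz [6] recovered their local description as a Higgs branch. These methods cannot exclude distant solutions or follow the extra moduli to large values. Ref. [6] lists the global structure as unknown whenever $\gcd(k,r)\ne r$, apart from the case $N=r=2$ of [7]. We address all of these cases here, by analytic arguments only.

### 1.2 Overview and summary of results

#### 1.2.1 Background and notation

**Topological sectors:** Let $X$ be a flat oriented four-torus. We lift twisted $SU(N)$ fields to a $U(N)$ bundle $E$. Its *class* is $v=(N,c,s)$, where $c=c_1(E)$ and $s=\int{\rm ch}_2(E)$. The twist is $c$ mod $N$. Define

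$$\langle v,v'\rangle=Ns'+N's-c\cdot c',\qquad v^2=\langle v,v\rangle=2r. \tag{1.1}$$

The $SU(N)$ charge is then $Q=r/N$. The *slope* $\sigma(v)$ is the constant two-form representing $c/N$. A class of positive rank is *null* if its square vanishes. Two classes are *aligned* if their slopes differ by a self-dual form.

**Moduli spaces:** An *instanton* is a unitary connection whose curvature $f=\frac{i}{2\pi}\nabla^2$ makes $f-\sigma(v)\mathbb 1$ self-dual. Let $\mathcal M(v)$ be the space of instantons modulo gauge transformations. The $SU(N)$ moduli space is obtained by fixing the determinant, which removes four $U(1)$ holonomies.

An instanton is *irreducible* if it is not a direct sum, and *constant-$F$* if its curvature is covariantly constant. With $\mathsf p=(0,0,1)$, the space of *ideal* instantons is

$$\overline{\mathcal M}(v)=\bigsqcup_{n\ge0}\mathcal M(v-n\mathsf p)\times{\rm Sym}^nX . \tag{1.2}$$

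The second factor records the positions of point-like instantons. This space is compact and metrizable in the Uhlenbeck topology [8, 9]. If $r<N$, only $n=0$ occurs.

**'t Hooft's solutions:** Take $X$ rectangular with sides $L_\mu$, and put $e_{\mu\nu}=dx_\mu\wedge dx_\nu/(L_\mu L_\nu)$. For positive integers $k,\ell,r$, set

$$N=k+\ell,\qquad g=\gcd(k,r),\qquad a=k/g,\qquad m=r/g .$$

The backgrounds studied in [5] are sums of $g$ bundles of null class $w$ and one of null class $w'$:

$$w=(a,-m\,e_{12},0),\qquad w'=(\ell,e_{34},0),\qquad v=gw+w',\qquad\langle v,w\rangle=m. \tag{1.3}$$

Each summand has four holonomies. The classes are aligned exactly on the *tuned* torus $\Delta=0$, where

$$\Delta=\frac{r\ell L_3L_4-kL_1L_2}{\sqrt{L_1L_2L_3L_4}} .$$

#### 1.2.2 Results and outline of the paper

In the first two theorems, $X$ is any flat four-torus and $v$ is any class with $r>0$ and $\mathcal M(v)\neq\emptyset$.

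**Theorem 1 (dichotomy).**

1. If a null class $w$ aligned with $v$ has $\langle v,w\rangle=1$, then every instanton of class $v$ is constant-$F$, and $\mathcal M(v)\cong{\rm Sym}^r(\mathbb T^4)\times\mathbb T^4$.
2. Otherwise the irreducible instantons form a dense open manifold of dimension $4r+4$. None of them is constant-$F$, and their complement has codimension at least four.

**Theorem 2 (duality).** Let $w$ be a primitive null class aligned with $v$, and let $Y$ be the flat four-torus of instantons of class $w$. There is a class $\hat v$ on $Y$, of rank $\langle v,w\rangle$ and square $2r$, and a homeomorphism

$$\overline{\mathcal M}_X(v)\;\cong\;\overline{\mathcal M}_Y(\hat v).$$

It turns summands of class $w$ into point-like instantons. It identifies the irreducible instantons on the two sides, preserving the $L^2$ metric up to a constant factor.

**Theorem 3 (the tuned torus).** Let $v$ be the class (1.3), with $\Delta=0$.

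1. If $g=r$, 't Hooft's solutions are the only instantons. If $g\ne r$, case 2 of Theorem 1 holds, and 't Hooft's solutions have codimension $4(r-g)$.
2. The dual in Theorem 2 is the $SU(m)$ sector of charge $g$ on the torus with sides
$$\Big(\frac1{aL_1},\frac1{aL_2},\frac1{L_3},\frac1{L_4}\Big).$$
Its only twist is $\hat n_{12}$, with $a\hat n_{12}\equiv-1$ mod $m$. 't Hooft's solutions correspond exactly to $g$ point-like instantons on the flat twisted $SU(m)$ background.
3. If $r<N$, then $\mathcal M(v)=\overline{\mathcal M}(v)$ is compact and connected.

Thus the extra moduli of [5] describe the growth of dual instantons from zero size. This also accounts for an observation in [6]: the local equations at the enhanced symmetry point have the form of the ADHM equations for $g$ instantons of $SU(r/g)$.

**Theorem 4 (the $\Delta$-expansion).** Let $v$ be the class (1.3), and let $\Delta>0$ be small.

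1. Around a 't Hooft solution whose $g$ summands of class $w$ are distinct, every solution of the leading-order constraints extends to a convergent power series in $\sqrt\Delta$ of exact instantons.
2. Suppose $g=r$. Every sequence of instantons with $\Delta\to0$ has a subsequence converging to a 't Hooft solution. If the summands of the limit are distinct, the subsequence is eventually given by these series.
3. If $g=r\ge2$, the tuned and detuned moduli spaces are not homeomorphic.

**Relation to earlier work:** Our main tool is the Nahm transform [9, 10]. Its twisted version was developed in [11] and applied to multi-fractional instantons in [12]. The rank-one argument of section 3 adapts the proof that the untwisted torus has no instanton of charge one [10].

Several ideas come from the theory of sheaves on projective surfaces:

- The algebraic counterpart of Theorem 1.1 is Lemma 4.1.3 of Minamide, Yanagida and Yoshioka [13].
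- Turning a null class into the class of a point, and so reaching an Uhlenbeck space, is a technique of [13, 14, 15]; see also [16].
- The graph criterion of section 4.2 is an abelian case of Crawley-Boevey's criterion [17].
- The topology for general polarizations is due to Yoshioka [18], and we use it as an input.

What we add is the dichotomy and duality for arbitrary flat metrics, with control of the gauge-theoretic topology when bubbling occurs on both sides. The explicit solution of the problem posed in [5, 6] and the convergence and completeness statements are also, to our knowledge, new.

Section 2 collects the tools. Sections 3 and 4 prove Theorems 1–3, and section 5 proves Theorem 4. The analysis of bubbling is in Appendix A.

### 1.3 Outlook

1. We do not obtain the non-constant solutions in closed form, or a numerical radius of convergence.
2. For $r\ge N$ we do not prove connectedness, or that every point of (1.2) is a limit of smooth instantons.
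3. An expansion that stays uniform when holonomies collide is still missing. By Theorem 4.3, it must change the topology of the moduli space.

## 2 Self-dual fields of charge $Q=r/N$ on a general flat $\mathbb T^4$

**Summands:** The Chern–Weil formula gives

$$v^2=N\,\|f-\sigma(v)\|^2\ge0 \tag{2.1}$$

for every instanton. In particular, instantons of null class have $f=\sigma(v)\mathbb 1$.

Let $E_i$ be a parallel summand of rank $N_i$. The form ${\rm tr}f_i-N_i\sigma(v)$ is closed and self-dual, hence constant. So $E_i$ is an instanton aligned with $v$. Conversely, a sum of aligned instantons is an instanton.

On an irreducible bundle, parallel endomorphisms are scalars. An irreducible constant-$F$ instanton therefore has $r=0$.

Expanding (1.1) for aligned classes gives

$$\frac{\langle v,v'\rangle}{NN'}=\frac{v^2}{2N^2}+\frac{v'^2}{2N'^2}+\frac12\|\sigma(v)-\sigma(v')\|^2. \tag{2.2}$$

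**Lemma 1.** For aligned instantons, $\langle v,v'\rangle\ge0$, with equality exactly when both classes are null and have the same slope. If $\langle v,v'\rangle=1$, one of the classes is null.

*Proof.* The first statement follows from (2.1) and (2.2). These also give $\langle v,v'\rangle^2\ge v^2v'^2$, and both squares are even. ∎

**Zero modes:** Let $D^+$ be the Dirac operator from $S^+$ to $S^-$ spinors, coupled to a bundle with self-dual curvature. Then $D^+(D^+)^*=\nabla^*\nabla$, so the cokernel of $D^+$ consists of parallel spinors. For non-isomorphic irreducible aligned instantons $E_1,E_2$, the index theorem gives

$$\dim\ker D^+\big|_{{\rm Hom}(E_1,E_2)}=\langle v_1,v_2\rangle. \tag{2.3}$$

**The Nahm transform:** Let $Z$ be a flat four-torus. Its dual $\hat Z$ labels the flat line bundles $P_y$, with connection $d-2\pi i\,y\cdot dx$. A summand $P_{-y}$ of a bundle is called a *flat factor at $y$*. If $B$ is self-dual and has no flat factors, the kernels of $D^+$ on $B\otimes P_y$ form a bundle $\mathcal N(B)$ over $\hat Z$, with the connection induced by $L^2$ projection. We use the following facts [9, §3.2; 10].

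- **(N1)** $\mathcal N(B)$ is self-dual and has no flat factors. The analogous transform from $\hat Z$ to $Z$ inverts $\mathcal N$, naturally in $B$.
- **(N2)** $\mathcal N$ exchanges the rank with $\int{\rm ch}_2$, and sends $c_1$ to minus its Poincaré dual. It therefore preserves (1.1).
- **(N3)** On moduli spaces of irreducible connections, $\mathcal N$ preserves the $L^2$ metric up to a constant factor.

**Making a null class flat:** Let $w$ be a primitive null class. There are coordinates $\xi^\mu$ of period one in which

$$\sigma(w)=\frac{p_1}{a_1}d\xi^1\wedge d\xi^2+\frac{p_2}{a_2}d\xi^3\wedge d\xi^4,\qquad\gcd(p_i,a_i)=1 .$$

Let $\pi:X'\to X$ be the cover with periods $(a_1,1,a_2,1)$. It has degree $a=a_1a_2$, and its deck group is generated by the unit translations $\tau_1,\tau_2$ in $\xi^1,\xi^3$.

On $X'$ the form $\sigma(w)$ is integral, so it is the curvature of a line bundle $\mathcal L$. We take the connection $d-2\pi i(\frac{p_1}{a_1}\xi^1d\xi^2+\frac{p_2}{a_2}\xi^3d\xi^4)$. Then

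$$\tau_i^*\mathcal L=\mathcal L\otimes P_{\chi_i},\qquad\chi_1=(0,p_1/a_1,0,0),\quad\chi_2=(0,0,0,p_2/a_2).$$

The dual torus $\hat X'$ has periods $(1/a_1,1,1/a_2,1)$. Define

$$Y=\hat X'/\langle\chi_1,\chi_2\rangle,\qquad\text{with periods }(1/a_1,1/a_1,1/a_2,1/a_2). \tag{2.4}$$

If $E$ is an instanton of class $v$ aligned with $w$, then $E'=\pi^*E\otimes\mathcal L^{-1}$ is self-dual. Since ${\rm ch}(E')=\pi^*(v\,e^{-\sigma(w)})$, and $w=a\,e^{\sigma(w)}$ by Lemma 2 below,

$$\int_{X'}{\rm ch}_2(E')=\langle v,w\rangle,\qquad{\rm ch}(E')^2=a\,v^2. \tag{2.5}$$

A bundle on $X$ is a bundle on $X'$ with a lift of the deck group. Hence instantons aligned with $w$ are equivalent to self-dual bundles $E'$ with parallel unitary maps

$$\varphi_i:\tau_i^*E'\otimes P_{\chi_i}\to E',\qquad\varphi_i^{a_i}=1,\qquad\varphi_1\varphi_2=\varphi_2\varphi_1. \tag{2.6}$$

The relations refer to the corresponding lifts of $\tau_i$ to $E'\otimes\mathcal L$.

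**Lemma 2.** The irreducible null instantons of slope $\sigma(w)$ are the bundles $U_y=\pi_*(\mathcal L\otimes P_{-y})$, $y\in Y$, and they have class $w$. The summands $U_y$ of an aligned instanton $E$ correspond to orbits of flat factors of $E'$.

This recovers the classical description of semi-homogeneous bundles [19].

*Proof.* The maps $\varphi_i$ preserve the sum of the flat factors of $E'$ and shift their positions by $\chi_i$. These shifts act freely on $\hat X'$. So the flat part descends to a sum of bundles $U_y$, determined by the orbits and their multiplicities. If $E$ is null of slope $\sigma(w)$, all of $E'$ is flat. Finally,

$${\rm ch}(U_y)=a\,e^{\sigma(w)}=(a_1+p_1d\xi^1\wedge d\xi^2)(a_2+p_2d\xi^3\wedge d\xi^4)$$

is primitive, so it equals $w$. ∎

## 3 The moduli space for $\gcd(k,r)=r$

We prove Theorem 1.1. Suppose $\langle v,w\rangle=1$, so that $w$ is primitive. Let $E$ be any instanton of class $v$. Split off all its summands of class $w$:

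$$E=U_{y_1}\oplus\dots\oplus U_{y_n}\oplus E_0,\qquad v_0=v-nw .$$

Since $w^2=0$, we have $\langle v_0,w\rangle=1$. In particular $E_0\neq0$.

By Lemma 2, $E_0'$ has no flat factors. By (2.5) and (N2), its Nahm transform has rank one. A line bundle has ${\rm ch}_2=c_1^2/2$, so its class has square zero. Therefore

$$0={\rm ch}\big(\mathcal N(E_0')\big)^2={\rm ch}(E_0')^2=a\,v_0^2 .$$

By (2.1), $E_0$ has constant curvature. Moreover $2r=(v_0+nw)^2=2n$, so $n=r$.

The class $v_0=v-rw$ is null. It is primitive because it pairs to one with $w$. By Lemma 2 its instantons form a four-torus $Y_0$. Direct sum is thus a continuous bijection

$${\rm Sym}^r(Y)\times Y_0\longrightarrow\mathcal M(v). \tag{3.1}$$

The source is compact and the target is Hausdorff, so it is a homeomorphism. ∎

**Conclusion of section 3:** For the class (1.3) with $g=r$ we have $\langle v,w\rangle=1$ and $v_0=w'$. The sums (3.1) are 't Hooft's solutions with their holonomies, and the tuned torus carries no other instanton in this sector.

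## 4 The moduli space for $\gcd(k,r)\ne r$

### 4.1 From leading-order constraints to exact solutions

Fix an instanton $A$ of class $v$. Let $G$ be its group of parallel unitary automorphisms, $\mathfrak g$ its Lie algebra, and $\mathfrak g_0$ the traceless part. For an anti-Hermitian fluctuation $\alpha$, write

$$\Phi=-2\pi i\,(f_{A+\alpha}-\sigma(v))=\Phi_0+d_A\alpha+\alpha\wedge\alpha .$$

The self-dual forms of a nearby flat metric are the graph of a constant linear map $R:\Lambda^+\to\Lambda^-$. The instanton equations for that metric, in background gauge, are

$$\Phi^-=R\,\Phi^+,\qquad d_A^*\alpha=0. \tag{4.1}$$

Let $H=\ker d_A^*\cap\ker d_A^-$. Let $\Pi$ be the $L^2$ projection onto constant forms with values in $\mathfrak g_0$, and put $\mu(\zeta)=\Pi(\zeta\wedge\zeta)^-$ for $\zeta\in H$.

**Proposition 3.** Let $R(t)=t^2R_1+O(t^4)$ be analytic, possibly zero, and put $\theta=R_1\Pi\Phi_0$. Suppose that $\mu(\zeta_0)=\theta$ and that only the scalars in $G$ fix $\zeta_0$. Then (4.1) has a solution $\alpha(t)=t\zeta_0+O(t^2)$, given by a power series that converges for small $t$ in any fixed Sobolev norm. For small $t\ne0$ it is irreducible.

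*Proof.* We use the Kuranishi reduction [9, §4.2]. By the Weitzenböck formula of section 2, the cokernel of $d_A^-$ is $\Lambda^-\otimes\mathfrak g$. So $d_A^-$ maps $\ker d_A^*\cap H^\perp$ isomorphically onto the orthogonal complement of that space.

Equation (4.1) is polynomial in $(\alpha,R)$. The analytic implicit function theorem solves its projection onto that complement, uniquely near zero and $G$-equivariantly:

$$\alpha=z+u(z,R),\qquad z\in H,\qquad u\perp H,\qquad u=O(|z|^2+|R|).$$

The trace part of the remaining equation holds because ${\rm tr}\,\Phi=d\,{\rm tr}\,\alpha$ is exact. Since $\Pi d_A\alpha=0$, the traceless part is

$$\kappa(z,R):=\Pi(\alpha\wedge\alpha)^--R\,\Pi\Phi_0-R\,\Pi(\alpha\wedge\alpha)^+=0. \tag{4.2}$$

The function $t^{-2}\kappa(t\zeta,R(t))=\mu(\zeta)-\theta+O(t)$ is analytic in $(\zeta,t)$. It suffices to show that $d\mu$ is onto at $\zeta_0$.

An orthonormal basis $\omega_b$ of $\Lambda^-$ defines quaternionic complex structures $I_b$ on $H$, and $\mu$ is the associated moment map. That is, for $\gamma\in\mathfrak g_0$, the component of $d\mu_{\zeta_0}(\cdot)$ along $\omega_b\otimes\gamma$ is a fixed nonzero multiple of $(I_b[\gamma,\zeta_0],\cdot)$.

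If $\sum_b\omega_b\otimes\gamma_b$ is orthogonal to the image of $d\mu$, then $\sum_bI_b[\gamma_b,\zeta_0]=0$. The inner product of two different terms is proportional to a component of $\mu(\zeta_0)=\theta$ along $[\gamma_b,\gamma_c]$. It vanishes because $\theta$ is $G$-invariant. Hence each $[\gamma_b,\zeta_0]=0$, and so $\gamma_b=0$.

A second use of the implicit function theorem gives an analytic solution $\zeta(t)$ with $\zeta(0)=\zeta_0$. By the slice theorem, the stabilizer of $A+\alpha(t)$ is the subgroup of $G$ fixing $\alpha(t)$. For $t\neq0$ it fixes $\zeta(t)$, which is close to $\zeta_0$, so it consists of scalars. ∎

If $A$ is irreducible, then $\mathfrak g_0=0$ and (4.2) is vacuous. In that case $A$ persists for all nearby flat metrics. Near $A$, $\mathcal M(v)$ is a manifold of dimension $\dim H=2(v^2+2)=4r+4$.

### 4.2 Density of the irreducible solutions

Write an instanton as $E=E_1\oplus\dots\oplus E_n$, with $E_i$ irreducible of class $v_i$. Its *graph* $\Gamma$ has $n$ vertices, with $\langle v_i,v_j\rangle$ edges between distinct vertices $i$ and $j$.

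**Lemma 4.** If $\Gamma$ is connected and every edge lies on a cycle, then $E$ is a limit of irreducible instantons.

*Proof.* Tensoring the $E_i$ with generic flat line bundles close to the trivial one makes them pairwise non-isomorphic. It suffices to treat that case, in which $G=U(1)^n$.

By (2.3), the off-diagonal part of $H$ has one doublet $q_e\in\mathbb C^2$ for each edge. It has opposite unit charges under the two ends. Orient the edges and put $h(q)=q^\dagger\vec\sigma q\in\mathbb R^3$, where $\vec\sigma$ are the Pauli matrices. Up to normalization, the moment map at vertex $i$ is

$$\mu_i=\sum_{e\text{ into }i}h(q_e)-\sum_{e\text{ out of }i}h(q_e). \tag{4.3}$$

So $\mu=0$ says that $h(q_e)$ is a conserved current on $\Gamma$. A generic combination of cycles is a conserved current that is nonzero on every edge. Since $h$ is onto, we get a zero of $\mu$ with all $q_e\ne0$. Only scalars fix it, because $\Gamma$ is connected. Now apply Proposition 3 with $R=0$. ∎

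**Proof of Theorem 1.2.** Let $n\ge2$. Write $i\sim j$ if $i=j$ or $\langle v_i,v_j\rangle=0$. By Lemmas 1 and 2, for $i\neq j$ this means that $v_i=v_j$ is null. So $\sim$ is an equivalence relation, and inequivalent vertices are adjacent. There are at least two equivalence classes, since $v^2>0$. Hence $\Gamma$ is connected.

Suppose that an edge $ij$ lies on no cycle. Then $\langle v_i,v_j\rangle=1$. No vertex is adjacent to both $i$ and $j$, so there are exactly two classes. If there were further vertices $i'\sim i$ and $j'\sim j$, the edge would lie on the cycle $i,j,i',j'$. We may therefore assume that $j$ is alone in its class.

If $n>2$, then $v_i$ is null. If $n=2$, Lemma 1 lets us assume the same after relabelling. In both cases $\langle v,v_i\rangle=1$, contrary to the hypothesis. Lemma 4 therefore applies to every reducible instanton, which proves density.

There are countably many decompositions of $v$. The sums of a given type form a family of dimension $\sum_i(2v_i^2+4)$, and

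$$(2v^2+4)-\sum_i(2v_i^2+4)=4\Big(\sum_{i<j}\langle v_i,v_j\rangle-n+1\Big)=4\,b_1(\Gamma)\ge4. \tag{4.4}$$

This proves the statement on codimension. ∎

**Proof of Theorem 3.1.** Section 3 covers $m=1$. The graph of a 't Hooft solution is a star with $g$ legs, each of multiplicity $m$. For $m\ge2$, Lemma 4 produces irreducible instantons, which excludes case 1 of Theorem 1. By (4.4) the codimension is $4(gm-g)=4(r-g)$. ∎

### 4.3 The global structure

**Strategy:** On the cover $X'$, the summands $U_y$ become flat factors. We remove them, take the Nahm transform of the rest, and descend to $Y$. The removed summands reappear as point-like instantons at the points $y$.

**Descent to $Y$:** Let $E$ be aligned with $w$ and have no summand $U_y$. Tensoring $E'$ with $P_{\chi_i}$ translates its Nahm transform by $\chi_i$; denote this translation by $t_i$.

Translating $E'$ by $\tau_i$ translates its zero modes. Across a period $\eta$ of $\hat X'$, zero modes are identified by multiplication with $e^{2\pi i\eta\cdot\xi}$, and $\tau_i$ changes this factor by a constant. Therefore

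$$\mathcal N(\tau_i^*E'\otimes P_{\chi_i})=t_i^*\mathcal N(E')\otimes\hat P_i . \tag{4.5}$$

Here $\hat P_1$ is flat, with holonomy $e^{\pm2\pi i/a_1}$ around the $y_1$ circle and trivial holonomy around the others. Likewise $\hat P_2$ has holonomy $e^{\pm2\pi i/a_2}$ around the $y_3$ circle.

Let $\hat{\mathcal L}$ be a constant-curvature line bundle on $\hat X'$ with fluxes $b_1,b_2$ through the $12$ and $34$ planes. Translation by $\chi_i$ multiplies its holonomy around the same circle by $e^{\pm2\pi ib_ip_i/a_i}$. Since $\gcd(p_i,a_i)=1$, we can choose $b_i$, coprime to $a_i$, so that $t_i^*\hat{\mathcal L}=\hat{\mathcal L}\otimes\hat P_i$.

By (4.5), the maps $\mathcal N(\varphi_i)$ then lift the $t_i$ to $\mathcal N(E')\otimes\hat{\mathcal L}$. The identifications used involve only the directions $1,2$ for $i=1$ and only $3,4$ for $i=2$, so the lifts commute. The $a_i$-th power of each lift is a constant phase independent of $E$, which we absorb into that lift once and for all. The bundle thus descends to an instanton $\hat E$ on $Y$.

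The resulting data have the same form as (2.6), with the roles of $X$ and $Y$ exchanged. The slope of $\hat{\mathcal L}$ defines a primitive null class $\hat w$ on $Y$, whose instantons $\hat U_x$ are labelled by $x\in X$. By (N1), $E\mapsto\hat E$ is an equivalence between

- instantons on $X$ aligned with $w$ and without summands $U_y$, and
- instantons on $Y$ aligned with $\hat w$ and without summands $\hat U_x$.

It respects direct sums. By (N2) and (2.5), it acts on classes by a linear isometry $v\mapsto\hat v$ with

$${\rm rank}\,\hat v=\langle v,w\rangle,\qquad w\mapsto\mathsf p,\qquad\mathsf p\mapsto\hat w. \tag{4.6}$$

**Proof of Theorem 2.** Every point of $\overline{\mathcal M}_X(v)$ has a unique expression as on the left below, where $E_0$ has no summand of class $w$ and may be zero. Define

$$\Big(E_0\oplus\bigoplus_iU_{y_i};\ \{x_j\}\Big)\longmapsto\Big(\hat E_0\oplus\bigoplus_j\hat U_{x_j};\ \{y_i\}\Big). \tag{4.7}$$

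By (4.6) and the equivalence above, this is a bijection onto $\overline{\mathcal M}_Y(\hat v)$.

To prove continuity, take a convergent sequence. After passing to a subsequence, the numbers of points $x_j$ and $y_i$ are constant, these points converge, and the bundles $E_0$ converge to an ideal instanton. It remains to follow the $\hat E_0$.

On the covers, Lemma 6 of Appendix A shows that they converge to the limit prescribed by (4.7). The isomorphism it gives on the part without flat factors is a limit of $L^2$ projections, so it commutes with the lifts $\mathcal N(\varphi_i)$. The descent of the flat part is determined by its orbits, by Lemma 2. The convergence therefore holds on $Y$. A continuous bijection of compact Hausdorff spaces is a homeomorphism.

An irreducible instanton with $r>0$ has no null summand. Since the construction depends smoothly on parameters, (4.7) restricts to a diffeomorphism between the irreducible loci. Pulling back to either cover multiplies the $L^2$ metric by $a$. By (N3), the metric is preserved up to a fixed factor wherever $E'$ is irreducible.

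If $E$ is irreducible and $E'$ is not, then $E\cong E\otimes P$ for a flat line bundle $P$ of prime order $p$ with $\pi^*P$ trivial. In that case $E$ is the direct image of an irreducible instanton of square $2r/p$ on a $p$-fold cover. Such $E$ form a set of dimension at most $4r/p+4<4r+4$. The identity between the metrics extends across this set by continuity. ∎

**Proof of Theorem 3.2.** For (1.3) we have $(p_1,a_1)=(-m,a)$ and $(p_2,a_2)=(0,1)$, and we take $b_2=0$. Equation (2.4) gives the stated sides of $Y$. Listing the rank, the fluxes through the $12$ and $34$ planes, and $\int{\rm ch}_2$,

$${\rm ch}(E')=\big(N,\ (\ell m,\,1),\ m\big)\ \xrightarrow{\ \mathcal N\ }\ \big(m,\ (-1,\,-\ell m),\ N\big).$$

Tensoring with $\hat{\mathcal L}$ adds $mb_1$ to the first flux, and descending to $Y$ divides that flux by $a$. Thus

$$a\,\hat n_{12}=mb_1-1,\qquad\hat n_{34}=-\ell m\equiv0\pmod m .$$

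The dual charge is $r/m=g$. In (4.7) there are $g$ points $y_i$ exactly when the remaining class is the primitive null class $w'$. These are 't Hooft's solutions, and for them $\hat E_0$ is null, so its $SU(m)$ part is flat. ∎

### 4.4 Compactness and connectedness for $r<N$

We use Yoshioka's theorem [18, Theorem 0.1] in the following form. On an abelian surface, take a primitive class of positive rank, with algebraic $c_1$ and Mukai square $2r\ge2$. For a general ample class, its moduli space of stable sheaves is deformation equivalent to $\hat X\times{\rm Hilb}^r(X)$. Here "general" means off a locally finite set of hyperplanes. For such a class, any subsheaf of a slope-semistable sheaf that has the same degree per rank also has the same $c_1$ per rank.

**Lemma 5.** Let $v$ be the class (1.3) with $r<N$. Every rectangular metric is a limit of flat metrics for which $\mathcal M(v)$ is diffeomorphic to $\mathbb T^4\times{\rm Hilb}^r(\mathbb T^4)$.

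*Proof.* The coordinates $x_1+ix_2$ and $x_3-ix_4$ make $X$ a product of elliptic curves, on which $c$ is algebraic. Self-dual forms are the primitive $(1,1)$-forms, and the Mukai square of $v$ is $2r$. The Kähler class is a limit of rescaled general ample classes, each represented by a flat Kähler metric.

The class $c=-re_{12}+e_{34}$ is primitive. So for a general ample class every semistable sheaf is slope-stable. Each is also locally free, since otherwise its double dual would be stable with square at most $2(r-N)<0$, contradicting the Bogomolov inequality. The Kobayashi–Hitchin correspondence [20] now identifies Yoshioka's space with $\mathcal M(v)$. ∎

**Proof of Theorem 3.3.** A bubble carries charge at least one. For $r<N$, Uhlenbeck compactness therefore gives smooth subsequential convergence, also along a convergent sequence of flat metrics. In particular $\mathcal M(v)$ is compact.

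If $g=r$, it is connected by (3.1). Otherwise, suppose it is the union of two disjoint nonempty closed sets, and choose disjoint neighbourhoods of them in the space of gauge orbits. By compactness, all instantons for nearby metrics lie in these neighbourhoods. By Theorem 3.1, each closed set contains an irreducible instanton, and this persists for nearby metrics. All nearby moduli spaces would then be disconnected, contradicting Lemma 5. ∎

### 4.5 Remarks on $SU(2)$ with $r\ge2$

For $k=\ell=1$ we have $g=a=1$ and $m=r$. The tuned $SU(2)$ sector of charge $r/2$ is thus dual to a *single* $SU(r)$ instanton, with twist $\hat n_{12}=-1$, on the torus with sides $1/L_\mu$. The $4r-4$ extra moduli of [5] match its size and its $4r-5$ colour orientations.

The compactness anticipated in [5] can fail here unless point-like instantons are included. For $r=2$, the class $v-\mathsf p$ is primitive and null, so (1.2) has a nonempty stratum with $n=1$. Its image under (4.7) consists of smooth reducible instantons. The dual sector contains irreducible instantons, so by Theorem 1 they accumulate at these reducible ones. Hence $\mathcal M(v)$ is not compact, in agreement with [7].

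## 5 The $\Delta$-expansion for multi-fractional instantons

Starting from a tuned torus, rescale $L_{1,2}$ by $e^{-\epsilon}$ and $L_{3,4}$ by $e^{\epsilon}$. Then $\Delta=2\sqrt{rk\ell}\,\sinh2\epsilon$, and

$$R\,(dx_1\wedge dx_2+dx_3\wedge dx_4)=-\tanh(2\epsilon)\,(dx_1\wedge dx_2-dx_3\wedge dx_4).$$

The map $R$ vanishes on the other two self-dual basis forms. It is analytic in $\Delta=t^2$, with $R_1\ne0$.

Our series are Taylor series in $t$ on the fixed tuned torus. They have the same leading order as those of [3, 4], which keep some dependence on $\Delta$ inside the coefficients.

**Proof of Theorem 4.1.** The graph is the star of section 4.2. By (4.3), the condition $\mu=\theta$ becomes

$$\sum_{e=1}^mh(q_{i,e})=\theta_0,\qquad i=1,\dots,g. \tag{5.1}$$

These are the leading-order constraints (5.3) of [4]. The vector $\theta_0$ is proportional to $R_1(\sigma(w)-\sigma(v))$ and is nonzero. So every solution has a nonzero doublet on each leg, and only scalars fix it. Proposition 3 applies. ∎

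For $m\geq2$ the solution set of (5.1) is noncompact, which was the puzzle raised in [4]. The fluctuation is $\sqrt\Delta\,q$, so (5.1) describes a neighbourhood of the constant-$F$ locus magnified by $\Delta^{-1/2}$. Its noncompactness is therefore compatible with that of a bounded region being rescaled, and does not conflict with a compact moduli space.

**Proof of Theorem 4.2.** Here $r\le k<N$. Compactness and section 3 give a subsequence converging to a 't Hooft solution $A$. Suppose its summands are distinct. By the slice theorem, all late members of the subsequence are gauge equivalent to small solutions of (4.2).

Write $z=(\delta,q)$, where $\delta$ shifts the holonomies and $q=(q_1,\dots,q_r)$. The function $\kappa$ is even in $q$, by invariance under the element of $G$ that acts as $-1$ on the summand of class $w'$. It vanishes when $q=0$ and $\Delta=0$, because $A+\delta$ is an exact solution. Hence

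$$\kappa_i=h(q_i)-\Delta\theta_0+O\big((|\delta|+|q|^2+\Delta)(|q|^2+\Delta)\big).$$

Since $|h(q_i)|=|q_i|^2$, every small zero satisfies $|q|^2=O(\Delta)$. Putting $q=t\zeta$ gives analytic equations

$$h(\zeta_i)=\theta_0+O(|\delta|+t^2).$$

The map $h$ is an analytic diffeomorphism from $(\mathbb C^2\setminus0)/U(1)$ onto $\mathbb R^3\setminus0$. So for each small $(\delta,t)$ there is exactly one solution up to $G$, and it is analytic in $(\delta,t)$. This is the series of part 1, with holonomy parameters $\delta$. ∎

For $r=1$ the hypothesis on the summands is vacuous, and the series give all instantons at small $\Delta$.

**Proof of Theorem 4.3.** Suppose an instanton splits into classes $v_1,v_2$ of ranks $N_1,N_2$. The integral form

$$\beta=N\,c(v_1)-N_1\,c(v)=N_1N_2\big(\sigma(v_1)-\sigma(v_2)\big)$$

is self-dual, and (2.2) gives $\|\beta\|^2\le2rN_1N_2$. Only finitely many $\beta$ can occur for bounded $\Delta$. Each has $\beta_{34}\equiv-N_1\not\equiv0$ mod $N$, so its self-duality forces

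$$L_1L_2/(L_3L_4)=\beta_{12}/\beta_{34}. \tag{5.2}$$

Thus there are no reducible instantons for small $\Delta\ne0$, and the moduli space is a compact manifold. Its diffeomorphism type is unchanged by small changes of the metric, so by Lemma 5 it is $\mathbb T^4\times{\rm Hilb}^r(\mathbb T^4)$.

The tuned space (3.1) is not a topological manifold for $r\geq2$. Where exactly two holonomies coincide, it is locally $\mathbb R^{4r}\times(\mathbb R^4/\pm1)$, whose local homology has torsion. ∎

**The example $N=3$, $Q=2/3$:** We can now follow the sector simulated in [5] through all rectangular shapes. Take $N_1=1$ and $N_2=2$. Since $v_1^2=0$, equation (2.2) gives

$$4=\tfrac32v_2^2+\beta_{12}\beta_{34}+\beta_{13}\beta_{42}+\beta_{14}\beta_{23}.$$

Modulo 3, $\beta_{12}\equiv\beta_{34}\equiv2$ and the other components vanish. By self-duality, the two factors in each product are both zero or have the same sign. The last two products would be at least 9 if nonzero, so they vanish. This leaves

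$$(\beta_{12},\beta_{34})\in\{(2,2),\,(-1,-1),\,(-4,-1),\,(-1,-4)\}.$$

By (5.2) there are exactly three special ratios:

| $L_1L_2/(L_3L_4)$ | $\mathcal M(v)$ | constant-$F$ solutions |
|---|---|---|
| $1$ | $\mathbb T^4\times{\rm Sym}^2(\mathbb T^4)$ | all |
| $4$ or $1/4$ | ideal instantons of the dual $SU(2)$ sector with charge 1 and one twist | the zero-size locus |
| any other value | $\mathbb T^4\times{\rm Hilb}^2(\mathbb T^4)$ | none |

The case $1/4$ follows from the case $4$ by exchanging the two twisted planes. In the middle row, the dual is the sector that Braam, Maciocia and Todorov related to K3 surfaces [7].

This answers the question raised in [5] of how the tuned $k=2$ and $k=1$ problems fit together. They are two different singular members of one family, whose smooth members are all diffeomorphic.

## Appendix A. The Nahm transform under bubbling

**Lemma 6.** Let $B_j$ be self-dual connections without flat factors on a flat four-torus $Z$, converging to an ideal instanton $(B_\infty;\mathbf x)$. Let $B_\infty$ have $n_y$ flat factors at $y$, and let $B_0$ be their complement. Then $\mathcal N(B_j)$ converges to

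$$\Big(\mathcal N(B_0)\oplus C_{\mathbf x};\ \sum_yn_y\,y\Big),$$

where $C_{\mathbf x}$ is the flat bundle on $\hat Z$ with factors at the points of $\mathbf x$, counted with multiplicity.

*Proof.* By compactness we may assume that $\mathcal N(B_j)$ converges to some $(C_\infty;\sum_y\nu_yy)$. Identify the bundles away from $\mathbf x$ so that $B_j\to B_\infty$ smoothly on compact subsets. This also identifies their $L^2$ spaces.

Fix $y_0$, put $n=n_{y_0}$, and take a small closed ball $\mathbb B$ around $y_0$ containing no other flat factor. Let $K\cong S^-\otimes\mathbb C^n$ be the space of parallel spinors of $B_\infty\otimes P_{y_0}$. For $j\le\infty$ and $y\in\mathbb B$, define

$$T_{j,y}(\psi,\rho)=D^+_{j,y}\psi+\rho,\qquad\rho\in K .$$

Let $V_j(y)\subset L^2\oplus K$ be its kernel, and $Q_j(y)$ the orthogonal projection onto it.

**Step 1: a uniform gap.** The Weitzenböck formula gives

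$$\|T_{j,y}^*s\|^2=\|\nabla_{j,y}s\|^2+\|{\rm pr}_Ks\|^2 .$$

This is at least $c_0\|s\|^2$ for some $c_0>0$, uniformly for large $j$ and $y\in\mathbb B$. Otherwise there would be unit sections $s_j$ for which both terms tend to zero. By the Kato and Sobolev inequalities they are bounded in $L^4$, so their $L^2$ norm cannot concentrate at $\mathbf x$. By Rellich's theorem a subsequence then converges in $L^2$. The limit is a unit section, parallel for some $y\in\mathbb B$ and orthogonal to $K$, which is impossible.

Hence $Q_j=1-T^*(TT^*)^{-1}T$. The operator $T$ depends affinely on $y$, through Clifford multiplication. So all $y$-derivatives of $Q_j$ are bounded uniformly in $j$.

**Step 2: $Q_j\to Q_\infty$ strongly.** In four dimensions, smooth sections vanishing near $\mathbf x$ are dense in $W^{1,2}$. On such sections, $T_j$ and $T_j^*$ converge to $T_\infty$ and $T_\infty^*$.

Approximate the spinor part of $u\in V_\infty$ by such sections. The bound $\|(1-Q_j)\tilde u\|\le c_0^{-1/2}\|T_j\tilde u\|$ then gives $Q_ju\to u$. For $s$ vanishing near $\mathbf x$, the identity $Q_jT_j^*s=0$ gives $Q_jT_\infty^*s\to0$. The vectors $T_\infty^*s$ are dense in $V_\infty^\perp$, which proves the claim.

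**Step 3: the limit bundle.** Choose orthonormal frames of $V_j$ by radial parallel transport. By Step 1 they are bounded together with all their $y$-derivatives. Along a subsequence, their connection matrices, their $K$-components and their overlaps with a frame of $V_\infty$ converge smoothly on $\mathbb B$.

We obtain a bundle $V$ with connection, and maps $\rho_V:V\to K$ and $\iota:V_\infty\to V$. By Step 2, $\iota$ is an isometric embedding, $\rho_V\iota$ is the $K$-component on $V_\infty$, and $\rho_V$ vanishes on the complement $V'$ of the image.

The map $\iota$ is parallel. Indeed, for a frame vector $e_j$ and a section $u$ of $V_\infty$, Step 2 gives

$$d(e_j,u)=(Q_jde_j,u)+(e_j,Q_\infty du)+o(1).$$

Fourier expansion on the flat factors shows that $V_\infty\cong\mathcal N(B_0)\oplus(S^+\otimes\mathbb C^n)$. The $K$-component is zero on the first summand. On the second it is a nonzero multiple of Clifford multiplication by $y-y_0$, which is invertible for $y\neq y_0$.

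Now $\mathcal N(B_j)$ is the kernel of the $K$-component map $V_j\to K$, with the projected connection. Away from $y_0$ it therefore converges smoothly to $\mathcal N(B_0)\oplus V'$. This bundle is smooth on all of $\mathbb B$, so it is $C_\infty|_{\mathbb B}$.

**Step 4: the charge at $y_0$.** For large $j$, glue $\mathcal N(B_j)|_{\mathbb B}$ to $C_\infty|_{\mathbb B}$ along $\partial\mathbb B$. By the Chern–Weil formula, the resulting bundle on $S^4$ has $\int{\rm ch}_2=\nu_{y_0}$.

Since $B_j$ has no flat factors, $V_j\to K$ is onto over the whole ball. Hence

$$\mathcal N(B_j)\oplus K\cong V_j\cong V=C_\infty\oplus(S^+\otimes\mathbb C^n)\qquad\text{on }\mathbb B .$$

After adding $K$, the clutching function is therefore homotopic to the identity plus $n$ copies of Clifford multiplication by a unit vector. That map $S^3\to SU(2)$ has degree $\pm1$. Since $\nu_{y_0}\ge0$, we conclude that $\nu_{y_0}=n_{y_0}$.

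**Step 5: the limit connection.** Where $n_y=0$, the map $\iota$ is the limit of the $L^2$ projections $\mathcal N(B_0)_y\to\mathcal N(B_j)_y$. These are globally defined. So the local maps join into a parallel embedding $\mathcal N(B_0)\to C_\infty$ outside a finite set, and it extends across that set.

Apply Step 4 to the sequence $\mathcal N(B_j)$ and the inverse transform. It shows that the flat factors of $C_\infty$ are exactly $C_{\mathbf x}$. They are orthogonal to $\mathcal N(B_0)$, which has no flat factors by (N1). Finally,

$${\rm rank}\,C_\infty=\int{\rm ch}_2(B_j)=\int{\rm ch}_2(B_0)+|\mathbf x|={\rm rank}\,\mathcal N(B_0)+{\rm rank}\,C_{\mathbf x},$$

so there is no further summand. ∎
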